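\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cart}{\mathbin{\Box}}
\DeclareMathOperator{\dist}{dist}

\title{Parallel repetition in multi-layered firefighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the firefighter problem a fire advances through an infinite graph, one edge per turn, while a player tries to enclose it by protecting vertices at a limited rate. If the graph consists of $h$ interconnected copies of one layer, does the player need $h$ times the rate needed for a single layer?

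Deutch, Feldheim and Hod showed that this is so for the square and strong grids when every vertex is joined to the one above it. Here we prove it for all Cayley graphs and all bounded degree graphs with property~A, and for any vertical connectivity with bounded gaps. For the two grids we also show that the critical rate itself fails, which confirms their conjectures on weaker connectivity. On planar lattices the gaps may grow like $o(\sqrt r)$ at distance $r$, and this is best possible. For general bounded degree graphs the statement is false, but it holds up to a factor of~$4$.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be an infinite connected graph of bounded degree. In Hartnell's firefighter problem~\cite{Hartnell}, a finite set of vertices is burning at time~$0$. In each turn $t\in\N$ the player permanently \emph{protects} some vertices that are not burning, after which the fire enters every unprotected neighbor of a burning vertex. The player is bound by a non-decreasing \emph{budget}~$f$: at most $f(t)$ vertices may be protected in the first $t$ turns. The fire is \emph{contained} if only finitely many vertices ever burn, and $f$ \emph{suffices} if it allows the player to contain every finite fire. For $\alpha>0$ let
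\[
  C_\alpha(G):=\inf\{c>0 : \text{the budget } ct^\alpha \text{ suffices on } G\}\in[0,\infty].
\]
We call $C(G):=C_1(G)$ the \emph{critical protection rate}.

Write $\LL_1:=\Z\cart\Z$ for the square grid, $\LL_2:=\Z\boxtimes\Z$ for the strong grid, and $[h]$ for the path on $\{1,\dots,h\}$. Deutch, Feldheim and Hod~\cite{DFH} proved that $C(\LL_q\cart[h])=\frac32qh=hC(\LL_q)$, and that the budget $\frac32qht$ itself does not suffice. We extend this result in both the layer and the connectivity between layers. Fix a root $o\in V$, put $|x|:=\dist(o,x)$, and let $B(x,r)$ denote a closed ball in $G$.

\begin{defn}
A \emph{stack} of $h$ layers over $G$ is a connected graph $\Gamma$ of bounded degree, with $h$ vertex-disjoint copies of $G$ as subgraphs (the \emph{layers}) and a map $\pi\colon V(\Gamma)\to V$ whose fibers have bounded size. The copy of $x$ in layer $k$ is denoted by $x^k$, and we require $\pi(x^k)=x$.
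\begin{itemize}
\item $\Gamma$ is \emph{linked} if there is $D\in\N$ such that, for every $x\in V$, the vertices $x^1,\dots,x^h$ lie in a connected subgraph $L(x)$ of diameter at most $D$ with $\pi(L(x))\subseteq B(x,D)$. We call $L(x)$ the \emph{link} of $x$.
\item $\Gamma$ is \emph{aligned} if every edge between different fibers has the form $x^ky^l$ with $xy\in E$.
\end{itemize}
\end{defn}

For a finite connected graph $H$, both $G\cart H$ and $G\boxtimes H$ are linked and aligned. The stack $G\cart[h]$ remains so if we delete vertical edges, provided that between any two consecutive layers every ball of some fixed radius keeps one. We may also subdivide the vertical edges into paths of bounded length.

The graph $G$ has \emph{property A}~\cite{Yu} if for every $\eta>0$ there are $R$ and non-empty finite sets $A_x\subset B(x,R)\times\N$ such that $|A_x\triangle A_y|\le\eta|A_x\cup A_y|$ for all $xy\in E$. This holds for every periodic lattice in every dimension (see Claim~\ref{clm:growth}). It also holds for all planar graphs of bounded degree, since these have finite asymptotic dimension~\cite{OR}, which implies property~A~\cite{HR}.

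Our main theorem is a general parallel repetition statement.

\begin{thm}\label{thm:main}
Let $G$ be a graph with property A or a Cayley graph, let $\alpha>0$, and let $\Gamma$ be a linked stack of $h$ layers over $G$. Then $C_\alpha(\Gamma)\ge hC_\alpha(G)$, with equality if $\Gamma$ is aligned. In particular, for every finite connected graph $H$ on $h$ vertices,
\[
  C_\alpha(G\cart H)=h\,C_\alpha(G).
\]
\end{thm}

For the two grids we determine what happens at the critical rate as well.

\begin{thm}\label{thm:exact}
Let $q\in\{1,2\}$, let $\Gamma$ be a linked stack of $h$ layers over $\LL_q$, and let $g\ge0$ be non-decreasing. If $g$ is bounded, then the budget $\frac32qht+g(t)$ does not suffice on $\Gamma$. If $g$ is unbounded and $\Gamma$ is aligned, then it does.
\end{thm}

Next we find how sparse the vertical edges may be.

\begin{thm}\label{thm:sparse}
Let $d>1$ and suppose that $|B(x,r)|=\Theta(r^d)$ uniformly in $x\in V$ and $r\ge1$. Let $S_1,\dots,S_{h-1}\subseteq V$ be non-empty, with union $S$. Let $\Gamma$ consist of $h$ copies of $G$ and the edges $x^kx^{k+1}$ for $x\in S_k$.
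\begin{enumerate}
\item[(i)] If $\dist(x,S_k)=o(|x|^{1/d})$ as $|x|\to\infty$ for every $k$, then $C_{d-1}(\Gamma)=hC_{d-1}(G)$.
\item[(ii)] If $\limsup_{r\to\infty}|S\cap B(o,r)|/r^{d-1}=\beta$, then $C_{d-1}(G)\le C_{d-1}(\Gamma)\le C_{d-1}(G)+h\beta$.
\end{enumerate}
\end{thm}

Finally, Theorem~\ref{thm:main} does need a hypothesis on $G$, although for linear budgets at most a factor of $4$ is lost without one.

\begin{thm}\label{thm:general}
\begin{enumerate}
\item[(i)] For every $G$, every linked stack $\Gamma$ of $h$ layers over $G$ satisfies $C(\Gamma)\ge\frac h4C(G)$.
\item[(ii)] There is a bounded degree graph $G$ with $|B(o,r)|=O(r^2)$ such that $C(G\cart H)<hC(G)<\infty$ for every finite connected graph $H$ on $h\ge2$ vertices.
\end{enumerate}
\end{thm}

\subsection{Background}
On the square grid, Fogarty~\cite{Fogarty} showed that two firefighters per turn contain every finite fire, and Ng and Raff~\cite{NR} lowered this to any average above $\frac32$. Feldheim and Hod~\cite{FH} proved that $C(\LL_1)=\frac32$ and $C(\LL_2)=3$, by applying a counting argument of Fogarty to the four sides of a growing rectangle.

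The multi-layered problem was introduced in~\cite{DFH}, which is the closest work to ours. Its authors expected parallel repetition to hold much more generally. Specifically, they conjectured that their theorem survives if only one vertical edge is guaranteed in every square of a fixed size, and also if the vertical edges are subdivided. Theorem~\ref{thm:exact} proves both conjectures. It does so under their stricter definition of the critical rate, which includes failure at the rate itself.

For general graphs, earlier results concern the order of magnitude of the budget. Dyer, Mart\'inez-Pedroza and Thorne~\cite{DMT} showed that growth $O(r^d)$, $d\ge 2$, implies $C_{d-1}(G)<\infty$, and that this finiteness is a quasi-isometry invariant. Amir, Baldasso and Kozma~\cite{ABK} proved the matching lower bound on the exponent for Cayley graphs. We use one consequence of their Theorem~1 and Corollary~1: \emph{on a Cayley graph that is not of polynomial growth, no polynomial budget suffices.} This is the only result on firefighting that our proofs take from the literature.

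\subsection{Outline of the proofs for the lower bounds}
\textbf{Splicing.} Theorem~\ref{thm:main} has to be proved without knowing $C_\alpha(G)$, so we convert a strategy on $\Gamma$ into a strategy on $G$. Copying a single layer does not work, because different layers may be cheap at different times. Instead we color $G$ at random with $h$ colors, in large patches, and copy layer $k$ on the patches of color $k$. This costs about a $1/h$ fraction of the budget at all times simultaneously. We then repair the places where the strategy comes close to a border between patches. A path of the fire in $G$ now lifts to a path of the fire in $\Gamma$ that rarely changes layers, so the fire is hardly faster in $G$ than in $\Gamma$.

\medskip\noindent\textbf{Advances and jumps.} Splicing loses a factor of $1+\eps$, while Theorem~\ref{thm:exact} allows only a bounded loss. Here we use the rectangle and the potential of~\cite{FH}, together with two ideas from~\cite{DFH}: the rectangle may lag behind the fire, and lost time can be repaid by fire \emph{overflowing} between layers. In our version one rectangle serves all layers, and a side advances only if it burns in every layer. When a side cannot advance we look a bounded distance ahead. Either the fire on it is about to be stopped, or a jump of that side gains more potential than the wait has cost.

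\subsection{Outline of the paper}
Section~\ref{sec:prelim} gives the upper bounds and reduces Theorems~\ref{thm:main} and~\ref{thm:exact} to two propositions, which are proved in Sections~\ref{sec:growth} and~\ref{sec:technical}. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}. Section~\ref{sec:other} proves Theorem~\ref{thm:general} and Corollary~\ref{cor:cayley} below.

\subsection{Discussion}
The condition in Theorem~\ref{thm:sparse}(i) is sharp. A greedily chosen net $S$ with $\dist(x,S)\le A|x|^{1/d}$ has $\beta=O(A^{-d})$. Hence, for $h\ge2$ and $C_{d-1}(G)>0$, part~(ii) shows that $o(\cdot)$ cannot be replaced by $O(\cdot)$. On $\LL_q$, evenly spread vertical edges give the rate $\frac32qh$ if their spacing at distance $r$ is $o(\sqrt r)$, and the rate $\frac32q$ if it is $\omega(\sqrt r)$. Failure at the critical rate is more fragile: it can be destroyed by gaps that grow arbitrarily slowly (see the end of Section~\ref{sec:sparse}).

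Since links are arbitrary, our results also apply to graphs that are not presented in layers. Problem~1 of~\cite{DFH} asks for the critical rate of an arbitrary local connectivity on $\Z^2$. For translation-invariant connectivities we obtain it up to a factor of $\frac43$, and in infinitely many cases exactly.

\begin{cor}\label{cor:cayley}
Let $G$ be the Cayley graph of $\Z^2$ with a finite symmetric generating set whose convex hull is $P$. Put
\[
  M:=\max_{u,v\in P}\det(u,v),\qquad m:=\min_{u\in\partial P}\max_{v\in P}\det(u,v)\le M.
\]
Then $\frac32hM\le C(G\cart[h])\le h(M+m)$ for every $h\in\N$, and the budget $\frac32hMt$ does not suffice. If $P$ is a parallelogram, then $C(G\cart[h])=\frac32hM=\frac34h\operatorname{area}(P)$.
\end{cor}

For example, the $r$-th power of $\LL_q$ has critical rate $\frac32qr^2$.

\subsection{Open problems}
Theorem~\ref{thm:main} compares infima and says nothing about the critical budget itself.

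\begin{problem}
Let $G$ be a periodic planar lattice on which the budget $C(G)t$ does not suffice. Can $hC(G)t$ suffice on $G\cart[h]$?
\end{problem}

Theorem~\ref{thm:general} leaves a constant undetermined.

\begin{problem}
Find the infimum of $C(G\cart[h])/(hC(G))$ over all $h$ and all $G$ with $0<C(G)<\infty$. Our proofs place it in $[\frac14,\frac{10}{11}]$.
\end{problem}

\section{Preliminaries}\label{sec:prelim}
\textbf{Notation and conventions.} A vertex $z$ of a stack lies \emph{over} a set if $\pi(z)$ belongs to that set. We write $O:=\{o^1,\dots,o^h\}$. Throughout, $\eps\in(0,1)$.

\medskip\noindent\textbf{Barriers.} Fix a finite initial fire $U$ and a set $F$ disjoint from it. Let $T_F(v)$ be the least length of a path from $U$ to $v$ whose vertices, except possibly $v$, avoid $F$. We say that $v$ is \emph{reached} by time $t$ if $T_F(v)\le t$, and put
\[
  N_F(t):=|\{z\in F: T_F(z)\le t\}|.
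\]
We call $F$ a \emph{barrier} for $U$ if only finitely many vertices are ever reached. Unreached vertices of $F$ can be discarded, so barriers are taken to be finite.

If $F$ is the set of all vertices protected during a play, then each $v\notin F$ catches fire at time $T_F(v)$, and each $z\in F$ is protected by time $T_F(z)$. Conversely, it is legal to protect each $z\in F$ at time $T_F(z)$. Thus \emph{$U$ can be contained with budget $f$ if and only if it has a barrier with $N_F\le f$.} In particular, a budget that suffices on a graph suffices on its subgraphs.

To compute $C_\alpha$, one initial fire is enough if the barriers are required to be remote.

\begin{claim}\label{clm:remote}
Let $U$ be a finite non-empty set in a connected graph.
\begin{enumerate}
\item[(i)] If $c>C_\alpha$, then $U$ has barriers $F$ arbitrarily far from $U$ with $N_F(t)\le ct^\alpha$.
\item[(ii)] If $U$ has barriers $F$ arbitrarily far from $U$, all satisfying $N_F\le\psi$ for one function $\psi$, then $C_\alpha\le\limsup_{t\to\infty}\psi(t)/t^\alpha$.
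\end{enumerate}
\end{claim}
\begin{proof}
For (i), take a barrier for a large neighborhood of $U$. For (ii), consider a fire lying within distance $r$ of $U$, and take $F$ at distance more than $\rho>r$ from $U$. Replacing $U$ by this fire lowers $T_F$ by at most $r$. The new counting function therefore vanishes for $t\le\rho-r$ and is at most $\psi(t+r)$ afterwards. Now take $\rho$ large.
\end{proof}

\subsection{Upper bounds}
\begin{claim}\label{clm:parallel}
If $f$ suffices on $G$, then $hf$ suffices on every aligned stack of $h$ layers over $G$.
\end{claim}
\begin{proof}
Given a fire $U$ in the stack, take a barrier $F$ for $\pi(U)$ with $N_F\le f$ and copy it to every layer. A path can enter a new fiber only through a layer vertex. Hence a path from $U$ that avoids the copies of $F$ projects to a walk from $\pi(U)$ that avoids $F$ and is no longer.
\end{proof}

From now on we draw $\LL_1$ as $\{(a,b)\in\Z^2: a+b\text{ even}\}$ with steps $(\pm1,\pm1)$. The next two claims adapt the comparison of the grids and the rectangular strategy of~\cite{FH}.

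\begin{claim}\label{clm:king}
For every linked stack $\Gamma$ over $\LL_2$ there is a linked stack $\Gamma'$ over $\LL_1$, with the same number of layers, such that $f(t)$ suffices on $\Gamma'$ whenever $f(2t)$ suffices on $\Gamma$.
\end{claim}
\begin{proof}
Identify $(a,b)\in\LL_2$ with $(2a,2b)\in\LL_1$. Subdivide every edge of $\Gamma$ once, placing the new vertex in the fiber of one of its ends. Then add to each layer the points of $\LL_1$ with odd coordinates, with their four edges. This yields a stack $\Gamma'$ over $\LL_1$. The subdivided links serve the even points, and for an odd point we attach its $h$ copies to the link of a neighbor.

Paths in $\Gamma'$ alternate between old and new vertices, and distinct old vertices with a common neighbor are adjacent in $\Gamma$. Given a fire $U'$ in $\Gamma'$, let $U$ consist of the old vertices in or adjacent to $U'$. A barrier for $U$ in $\Gamma$ is then a barrier for $U'$ in $\Gamma'$, and the times at which its vertices are reached are at least doubled.
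\end{proof}

\begin{claim}\label{clm:rectangle}
If $g\ge0$ is non-decreasing and unbounded, then $\frac32qt+g(t)$ suffices on $\LL_q$.
\end{claim}
\begin{proof}
By Claim~\ref{clm:king} with one layer, it is enough to treat $q=2$. Let the fire lie in $[-\rho,\rho]^2$, and let $F$ be the boundary of $[-b,e]\times[-a,c]$, where $\rho<a<b<c<e$ are integers. Since $T_F(z)\ge\|z\|_\infty-\rho$, we have
\begin{equation}\label{eq:rectangle}
N_F(s-\rho)\le
\begin{cases}
0 & s<a,\\
2s+1 & a\le s<b,\\
2s+1+a+b & b\le s<c,\\
2s+1+a+2b+c & c\le s<e,\\
2(a+b+c+e) & e\le s.
\end{cases}
\end{equation}
Choose $a,b,c,e$ in this order so that $a\ge3\rho+1$, $g(b-\rho)\ge a+1+3\rho$, $g(c-\rho)\ge a+2b+1+3\rho$ and $e\ge2(a+b+c)+3\rho$. Then the right-hand side is at most $3(s-\rho)+g(s-\rho)$ for all $s>\rho$.
\end{proof}

\subsection{Proof of the main theorems}
The lower bounds are contained in the following two propositions.

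\begin{prop}\label{prop:grid}
Let $\Gamma$ be a linked stack of $h$ layers over $\LL_1$ and let $g_0\ge0$ be a constant. Then the budget $\frac32ht+g_0$ does not suffice on $\Gamma$.
\end{prop}

\begin{prop}\label{prop:technical}
Let $\Gamma$ be a linked stack of $h$ layers over a graph $G$ with property A. If $c>C_\alpha(\Gamma)$, then $C_\alpha(G)\le c/h$.
\end{prop}

We also need a known fact (see~\cite{Tu}), whose short proof we include.

\begin{claim}\label{clm:growth}
If $\sup_x|B(x,r)|=e^{o(r)}$, then $G$ has property A.
\end{claim}
\begin{proof}
Let $\eta\in(0,1)$ and $A_x:=\{(v,n)\in V\times\N: 1\le n\le(1+\eta)^{R-\dist(x,v)}\}$. For $xy\in E$ we have $|A_x\triangle A_y|\le\eta|A_x|+2|B(x,R+1)|$. Since $|A_x|\ge\lfloor(1+\eta)^R\rfloor$, this is at most $2\eta|A_x|$ for large $R$.
\end{proof}

\begin{proof}[Reduction of Theorem~\ref{thm:main} to Proposition~\ref{prop:technical}]
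The upper bound is Claim~\ref{clm:parallel}. The proposition gives the lower bound for graphs with property A, and these include Cayley graphs of polynomial growth by Claim~\ref{clm:growth}. For any other Cayley graph, $C_\alpha(\Gamma)\ge C_\alpha(G)=\infty$ by~\cite{ABK}.
\end{proof}

\begin{proof}[Reduction of Theorem~\ref{thm:exact} to Proposition~\ref{prop:grid}]
For bounded $g$, the case $q=1$ is the proposition, and the case $q=2$ follows from it by Claim~\ref{clm:king}. For unbounded $g$, apply Claim~\ref{clm:rectangle} to $g/h$ and then Claim~\ref{clm:parallel}.
\end{proof}

\section{Fire growth on the square grid}\label{sec:growth}
In this section we prove Proposition~\ref{prop:grid}. Recall that $\pi(L(x))\subseteq x+[-D,D]^2$. Put
\[
  K:=(2D+1)\big(h(2D+3)+1\big),\qquad \Lambda:=h(2D+2)(20hK+1),
\]
and fix an integer $W$ with $hW\ge2\Lambda+g_0$. The initial fire consists of all layer vertices over the boundary of $[0,W]^2$. Suppose, for a contradiction, that it has a barrier $F$ with $N_F(t)\le\frac32ht+g_0$.

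\subsection{Rays and potentials}
A \emph{state} is a pair $(R,t)$, where $R$ is a closed axis-parallel rectangle with corners in $\Z^2$ and $t\ge0$ is an integer time. Number the sides of $R$ clockwise by $0,1,2,3$, starting at the top. Let $\ell_0$ be the width of $R$ and $\ell_1$ its height.

Let the top side be $[a,a']\times\{b\}$. For each integer $j$ with $a\le j<a'$ and each layer, the vertices of that layer over $\{j,j+1\}\times\{b,b+1,\dots\}$ form a zigzag path with one vertex at each height. We call it a \emph{ray} of the top side, in \emph{lane} $j$. The outward rays of the other sides are defined by rotation. A side of length $\ell$ has $h\ell$ rays, and every vertex lies on at most two of them.

A ray is \emph{lit} if its first vertex is burning at time $t$. Let $\vp_i$ be the number of lit rays of side~$i$. A layer vertex over a corner starts one ray of each of two sides, and any other layer vertex over $\partial R$ starts two rays of one side. Hence $\sum_i\vp_i$ is twice the number of burning layer vertices over $\partial R$.

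Write $f(Q,t)$ for the number of vertices of $F$ over $Q$ that are reached by time $t$, and let $\overline R$ be the infinite horizontal strip spanned by $R$. The two \emph{potentials} of the state are
\[
  \mu:=2f(R,t)+\vp_0+\vp_1+\vp_2+\vp_3,\qquad
  \nu:=2f(\overline R,t+K)+\vp_0+\vp_2.
\]

A side is \emph{active} if it has a lit ray in every layer. A lit ray is \emph{long} if the $K$ vertices following its first vertex avoid $F$. Let $Z_i$ consist of the first vertex of $F$ on each lit ray of side $i$ that is not long. The sets $Z_i$ are pairwise disjoint, lie over the complement of $R$, and are reached by time $t+K$. Moreover,
\begin{equation}\label{eq:blocked}
  2|Z_i|\ge\vp_i-\Lambda\qquad\text{if side $i$ has fewer than $\Lambda$ long rays.}
\end{equation}

We use two moves between states.
\begin{itemize}
\item An \emph{advance} moves every active side outward by $1$ and increases $t$ by $1$.
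\item A \emph{jump} takes one inactive side with at least $\Lambda$ long rays, moves it outward by $K$, and increases $t$ by $3K$.
\end{itemize}

\subsection{Local growth bounds}
\begin{lem}\label{lem:nu}
Neither move decreases $\nu$.
\end{lem}
\begin{proof}
Follow a lit ray of side $0$ or $2$ up to the new position of that side. Either it is still lit there, or it first meets $F$ at a vertex that is reached in time and lies over the new strip but not the old one. Such a vertex contributes $2$ to $\nu$ and stops at most two rays.
\end{proof}

The next lemma is a form of Fogarty's argument.

\begin{lem}\label{lem:advance}
An advance increases $\mu$ by at least $2h$ for each active side. If sides $1$ and $3$ and at least one other side are active, then it increases $\nu$ by at least $2h$.
\end{lem}
\begin{proof}
We work in one layer. Every neighbor of a burning vertex is reached by time $t+1$. If it lies on the new boundary and outside $R$, then it contributes $2$ to the new value of $\mu$, whether it burns or belongs to $F$.

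Suppose that an active side has $p$ burning vertices other than corners. The burning vertices of this side have at least $p+1$ neighbors on its outward translate by one unit. Indeed, for $p\ge1$ take the outward-left neighbor of each of the $p$ vertices and the outward-right neighbor of the rightmost one. For $p=0$ there is a burning corner, and it has a neighbor on the translate. The translates of different sides are disjoint. A burning corner between two active sides is adjacent to the corresponding new corner, which lies on none of the translates. All remaining burning vertices of $\partial R$ lie on inactive sides and stay on the boundary. This proves the first statement.

For the second, suppose that sides $0,1,3$ are active. Let side $0$ have $p\ge1$ burning vertices, now including its $e$ burning corners. They contribute $2p-e$ to $\nu$. They have at least $p+1$ neighbors on the new top side, of which $e$ are corners, and these contribute at least $2(p+1)-e$. Side $2$ causes no loss, as in Lemma~\ref{lem:nu}.
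\end{proof}

The links are used only in the following overflow estimate.

\begin{lem}\label{lem:jump}
A jump increases $\mu$ by at least $20hK$.
\end{lem}
\begin{proof}
Say the top side $[a,a']\times\{b\}$ jumps, let $R'$ be the new rectangle, and let $l$ be a layer in which this side has no lit ray. The long rays remain lit, and together with $Z_0$ they contribute at least $\vp_0$ to the new value of $\mu$. All other old contributions persist. It remains to find $20hK$ further contributions.

The \emph{window} of lane $j$ is $[j-D,j+1+D]\times[b+1,b+K]$. At least $\Lambda/h$ lanes carry a long ray, and all but $2D$ lanes have their window inside $R'\setminus R$. Passing to a residue class modulo $2D+2$, we find $20hK$ lanes that carry a long ray and have pairwise disjoint windows inside $R'\setminus R$. Fix one of them, $j$.

Its window meets at most $2D+3$ lanes, so at most $h(2D+3)$ vertices of $Z_0$ lie over it. Divide the window into $h(2D+3)+1$ blocks of $2D+1$ consecutive heights. Over some block there is no vertex of $Z_0$. Let $x^k$ be the vertex of the long ray at the middle height of that block. It burns by time $t+K$, and $L(x)$ lies over the block.

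Walk from $x^k$ to $x^l$ along a shortest path in $L(x)$, and continue along the ray of layer $l$ in lane $j$ to height $b+K$. This walk lies over the window and has length at most $D+K\le2K$. It avoids $Z_0$, by the choice of the block and because layer $l$ contains no vertex of $Z_0$. If it meets $F$, then its first vertex in $F$ is reached by time $t+3K$ and has not yet been counted. Otherwise the ray of layer $l$ in lane $j$ is lit in the new state. In both cases lane $j$ gives a further contribution.
\end{proof}

\subsection{Evolution of the rectangle}
\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Start from the state $([0,W]^2,0)$. Jump whenever a jump is possible. If none is possible, advance provided that at least three sides are active, and stop otherwise. After $n$ advances and $n'$ jumps we have $t=n+3Kn'$, and we claim that
\begin{align}
  &\ell_0,\ell_1\ge W+n,\qquad \ell_0+\ell_1\ge2W+3n,\label{eq:inv1}\\
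  &\mu\ge2h(\ell_0+\ell_1)+18hKn',\label{eq:inv2}\\
  &\nu+2h\ell_0\ge4hW+6hn.\label{eq:inv3}
\end{align}
These hold initially, since every ray is lit. The inequalities~\eqref{eq:inv1} are clearly preserved, and~\eqref{eq:inv2} is preserved by Lemmas~\ref{lem:advance} and~\ref{lem:jump}. A jump preserves~\eqref{eq:inv3} by Lemma~\ref{lem:nu}. So does an advance in which sides $1$ and $3$ are active, since then $\nu$ grows by at least $2h$ and $\ell_0$ grows by $2$.

Consider an advance in which, say, side $1$ is inactive. As no jump is possible,~\eqref{eq:blocked} applies to this side. The set $Z_1$ lies over $\overline R\setminus R$, so before the advance
\[
  \nu\ge\mu-\vp_3-\Lambda\ge2h\ell_0+h\ell_1-\Lambda.
\]
By~\eqref{eq:inv1},
\[
  \nu+2h\ell_0\ge3h\ell_0+h(\ell_0+\ell_1)-\Lambda\ge5hW+6hn-\Lambda\ge4hW+6h(n+1).
\]
By Lemma~\ref{lem:nu}, \eqref{eq:inv3} holds after the advance. This proves the claim.

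Since only finitely many vertices are reached, $\mu$ is bounded, and so the process stops. In the final state two sides are inactive, and both satisfy~\eqref{eq:blocked}. Write $N:=N_F(t+K)$.

\medskip\noindent\textbf{Two adjacent sides.} The other two sides have $h(\ell_0+\ell_1)$ rays in total. Hence
\[
  2N\ge\mu-h(\ell_0+\ell_1)-2\Lambda\ge2hW+3hn+18hKn'-2\Lambda.
\]

\noindent\textbf{Two opposite sides.} The rules and the proof of~\eqref{eq:inv3} are symmetric in the two axes, so we may assume that these are sides $0$ and $2$. As before,
\[
  2N\ge\mu-2h\ell_1-2\Lambda\ge2h\ell_0+18hKn'-2\Lambda.
\]
Since $Z_0$ and $Z_2$ lie over the complement of $\overline R$, we also have $2N\ge\nu-2\Lambda$. Averaging the two bounds and using~\eqref{eq:inv3} gives $2N\ge2hW+3hn+9hKn'-2\Lambda$.

\medskip
In both cases $2N\ge3ht+2hW-2\Lambda>3h(t+K)+2g_0$, which exceeds the budget.
\end{proof}

\section{Proof of the main technical statement}\label{sec:technical}
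\subsection{Splicing the layers}
For later use we let the size of the links vary. Suppose that each $x$ has a link $L(x)$ of diameter at most $D(x)$ with $\pi(L(x))\subseteq B(x,D(x))$, where $D(x)\ge1$. Let $F$ be a barrier for $O$ in $\Gamma$. Call $x\in V$ \emph{dirty} if $L(x)$ meets $F$, and \emph{clean} otherwise.

Let $\chi\colon V\to[h]$ be a coloring. A \emph{border} vertex is one with a neighbor of another color. Call $x$ \emph{shallow} if $\dist(x,y)<D(y)/\eps$ for some border vertex $y$. Put
\[
  F_\chi:=\{x: x^{\chi(x)}\in F\},\qquad X:=\{x: x\text{ is shallow and dirty}\}.
\]
Note that all vertices of $F_\chi$ are dirty. We state two lemmata now and prove them in Section~\ref{subsec:aux}. The first lifts the fire from $G$ to $\Gamma$. The second controls a random cost at all times at once.

\begin{lem}\label{lem:lift}
Let $o=x_0,\dots,x_n$ be a path in $G$ that avoids $X$, with $x_0,\dots,x_{n-1}\notin F_\chi$. Then $T_F(x_n^k)\le(1+\eps)n$ for some $k$, and if $x_n$ is dirty we may take $k=\chi(x_n)$.
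\end{lem}

\begin{lem}\label{lem:prefix}
Let $Y_1,Y_2,\dots$ be finitely many indicator variables, each with mean at most $p\le1$ and each correlated with at most $\kappa\ge1$ of them, itself included. With probability at least $\frac23$,
\[
  \sum_{i\le n}Y_i\le(p+3\eps)n+6\kappa\eps^{-3}\qquad\text{for all }n.
\]
\end{lem}

\subsection{The random coloring}
\begin{proof}[Proof of Proposition~\ref{prop:technical}]
Here $D(x)=D$. Let $b:=\max_x|B(x,D)|$. By Claim~\ref{clm:remote}(i), for every $\rho>D$ there is a barrier $F$ at distance more than $\rho$ from $O$ with $N_F(t)\le ct^\alpha$. Given a coloring $\chi$, put $F':=F_\chi\cup X$. Its vertices are dirty, so they are at distance more than $\rho-D$ from $o$.

Consider the fire $\{o\}$ in $G$, and let $T_{F'}(x)=n<\infty$. If $x\notin X$, then some copy of $x$ is reached in $\Gamma$, by Lemma~\ref{lem:lift}. Hence $F'$ is a barrier. If $x\in F_\chi\setminus X$, the lemma shows that $x^{\chi(x)}\in F$ is reached by time $(1+\eps)n$.

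If $x\in X$, apply the lemma to the predecessor of $x$ on a path realizing $T_{F'}(x)$. The copy it provides is not in $F$, because the predecessor is not in $F_\chi$. Thus a copy of $x$ is reached by time $(1+\eps)n$. Walking from it to the nearest vertex of $F$ in $L(x)$, we find $z\in F$ with $T_F(z)\le(1+\eps)n+D$ and $\dist(\pi(z),x)\le D$. Each $z$ arises in this way from at most $b$ vertices~$x$.

For $z\in F$, let $I_z$ indicate that $z$ belongs to layer $\chi(\pi(z))$, and let $J_z$ indicate that there is a border vertex within distance $D+D/\eps$ of $\pi(z)$. We have shown that
\begin{equation}\label{eq:count}
  N_{F'}(t)\le\sum_{z\in F:\ T_F(z)\le(1+\eps)t+D}(I_z+bJ_z).
\end{equation}

We choose $\chi$ by Broder's min-wise sampling~\cite{Broder}. Take sets $A_x\subset B(x,R)\times\N$ as in the definition of property A. Give each element of $V\times\N$ a uniform label in $[0,1]$ and a uniform color in $[h]$, all independently. Let $\chi(x)$ be the color of the element of $A_x$ with the least label. Then $\chi(x)$ is uniform, and adjacent vertices get different colors with probability at most $\eta$. The restrictions of $\chi$ to two sets at distance more than $2R$ are independent.

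Thus $\mathbb EI_z\le1/h$. Since degrees are bounded, we can fix $\eta$ so small that $\mathbb EJ_z\le\eps/b$. Since fibers are bounded too, each $I_z$ is correlated with a bounded number of the others, and the same holds for the $J_z$. These bounds do not depend on $F$. List $F$ in non-decreasing order of $T_F$, and apply Lemma~\ref{lem:prefix} to the $I_z$, and to the $J_z$ with $\eps/b$ in place of $\eps$. With positive probability both conclusions hold, and then~\eqref{eq:count} gives
\[
  N_{F'}(t)\le\Big(\frac1h+7\eps\Big)\,c\,\big((1+\eps)t+D\big)^\alpha+K_0,
\]
where $K_0$ does not depend on $\rho$. By Claim~\ref{clm:remote}(ii), $C_\alpha(G)\le(\frac1h+7\eps)(1+\eps)^\alpha c$. Let $\eps\to0$.
\end{proof}

\subsection{Proofs of auxiliary lemmata}\label{subsec:aux}
\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Split the path into maximal monochromatic runs. We lift it run by run, lifting the first run to layer $\chi(o)$. If a later run consists of shallow vertices, then they are all clean, and we stay in the current layer.

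Any other later run starts at a border vertex $y$ and contains a vertex that is not shallow, so it has at least $D(y)/\eps$ edges. The vertex $y$ is shallow and hence clean. We enter it in the current layer, move within $L(y)$ to layer $\chi(y)$ in at most $D(y)$ steps, and lift the run to that layer.

The lifted walk avoids $F$ before its last vertex, and its length is at most $(1+\eps)n$. If $x_n$ is dirty then it is not shallow, so the walk ends in layer $\chi(x_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
Let $y_j:=6\kappa\eps^{-3}(1+\eps)^j$ for $j\ge0$. The variance of $\sum_{i\le y_j}Y_i$ is at most $\kappa y_j$. By Chebyshev's inequality, this sum exceeds $(p+\eps)y_j$ with probability at most $\kappa/(\eps^2y_j)$. These probabilities add up to at most $\frac13$. If none of the events occurs, then for $y_{j-1}<n\le y_j$ we have $\sum_{i\le n}Y_i\le(p+\eps)(1+\eps)n\le(p+3\eps)n$. For $n\le y_0$ the bound is trivial.
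\end{proof}

\section{Sparse vertical connectivity}\label{sec:sparse}
In this section $\alpha:=d-1$, and implicit constants depend only on $G$ and $h$. For $x\in V$ and $r\ge1$, the volume bound provides a sphere around $x$, of integer radius in $(r,2r]$, with $O(r^\alpha)$ vertices. We call it a \emph{fence of order $r$} around $x$.

The exponent $1/d$ arises as follows. At distance $r$ from the root we use patches of diameter proportional to $r$. If links there have size $D$, then a fraction of order $D/r$ of the barrier is close to a border. Repairing one such vertex with a fence costs about $D^{d-1}$. The total is negligible when $D^d=o(r)$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(i)]
The upper bound is Claim~\ref{clm:parallel}. For the lower bound, let $c>C_\alpha(\Gamma)$. Joining consecutive copies of $x$ through the nearest vertical edge gives links with $D(x)=o(|x|^{1/d})$. Given $\eps$, choose $\delta\in(0,\frac1{100}]$ and then $\gamma>0$ so that
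\begin{equation}\label{eq:parameters}
  \eps^{-4}\delta^\alpha\le\eps,\qquad \eps^{-2}\delta^{-2}\gamma^d\le\eps.
\end{equation}
Let $\rho$ be any sufficiently large number.

Go through the vertices with $|x|\ge\rho$ in non-decreasing order of $|x|$, and make a vertex a \emph{center} unless it lies in $B(c_i,R_i)$ for an earlier center $c_i$, where $R_i:=\delta|c_i|$. These balls cover $\{|x|\ge\rho\}$, and $\dist(c_i,c_j)>\min\{R_i,R_j\}$ for $i\ne j$. By the volume bounds, each ball $B(c_i,4R_i)$ meets $O(1)$ others, and each range $2^j\le|c_i|<2^{j+1}$ contains $O(\delta^{-d})$ centers. Put
\[
  D_i:=2\gamma|c_i|^{1/d},\qquad w_i:=3D_i/\eps.
\]
As $\rho$ is large, we have $1\le D_i\le w_i\le R_i$, and $D(x)\le D_i$ for all $x\in B(c_i,4R_i)$.

\medskip\noindent\textbf{Thinning the barrier.} We first find a barrier $F$ for $O$, lying over $\{|x|\ge\rho\}$, such that
\begin{equation}\label{eq:thin}
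  N_F(t)\le(1+O(\eps))ct^\alpha,\qquad \big|F\cap\pi^{-1}(B(c_i,4R_i))\big|=O(R_i^\alpha/\eps)\quad\text{for all }i.
\end{equation}
Take a barrier $F_0$ over $\{|x|>2\rho\}$ with $N_{F_0}(t)\le ct^\alpha$. Issue an order to protect each $z\in F_0$ in turn $T_{F_0}(z)$, one order at a time, with the following exception. As soon as at least $R_i^\alpha/\eps$ of these orders have been issued over $B(c_i,R_i)$, \emph{seal} this ball: cancel the remaining orders for $F_0$ over it, and immediately order the protection of all copies of a fence of order $R_i$ around $c_i$. Orders for burning vertices are ignored.

We claim that a vertex burning at time $t$ in the new play either burns at time $t$ in the old play, or lies over the strict interior of a fence ordered by time $t$. Argue by induction, and let $v$ catch fire from $u$ at time $t$. Suppose that $v$ is not over such an interior. It is not over such a fence either, since it would have been protected. Hence $u$ is not over such an interior, and so $u$ burns at time $t-1$ in the old play. If $v$ were in $F_0$, its order would have been due by time $t$ and would not have been canceled. Thus $v\notin F_0$, and the claim follows.

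Only finitely many balls are sealed, so the set $F$ of vertices protected in the new play is a barrier. The cost of sealing a ball is $O(\eps)$ times the number of orders that triggered it, and each order counts towards $O(1)$ balls. This gives the first part of~\eqref{eq:thin}. The second part holds because $B(c_i,4R_i)$ meets $O(1)$ fences and covering balls, all of comparable radius, and at most $R_j^\alpha/\eps+1$ original orders are issued over $B(c_j,R_j)$.

\medskip\noindent\textbf{Choosing the patches.} We carve balls of random radii, a standard device in graph decomposition (compare~\cite{LS}). Given $r_i\in[R_i,2R_i]$, call $z\in F$ \emph{$i$-exposed} if $|\dist(\pi(z),c_i)-r_i|\le w_i$. For uniform $r_i$ this has probability at most $2w_i/R_i$. By~\eqref{eq:thin} we can therefore fix $r_i$ so that $O(w_iR_i^{\alpha-1}/\eps)$ vertices are $i$-exposed. The patches are
\[
  Q_i:=B(c_i,r_i)\setminus\bigcup_{j<i}B(c_j,r_j).
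\]
For every $i$ and every $i$-exposed $z$, take a fence of order $D_i$ around $\pi(z)$. Let $\Sigma\subset V$ be the union of all these fences. Those with index $i$ lie, together with their interiors, in $B(c_i,4R_i)$, and their total size is
\[
  O\big(\eps^{-2}D_i^{d}R_i^{d-2}\big)=O\big(\eps^{-2}\gamma^d\delta^{d-2}|c_i|^\alpha\big).
\]
Summing over the centers with $|c_i|\le2t$ and using~\eqref{eq:parameters}, we get
\begin{equation}\label{eq:fences}
  |\Sigma\cap B(o,t)|=O(\eps t^\alpha).
\end{equation}

Let $\chi$ be any coloring that is constant on each patch and equals $1$ outside the patches. We check that every $x\in X$ lies strictly inside one of the fences of $\Sigma$. Let $y$ be a border vertex witnessing that $x$ is shallow. Some ball $B(c_i,r_i)$ separates $y$ from a neighbor, so $|\dist(y,c_i)-r_i|\le1$ and $\dist(x,y)<D_i/\eps$. Since $x$ is dirty, some $z\in F$ has $\dist(\pi(z),x)\le D_i$. This $z$ is $i$-exposed, and its fence encloses $x$.

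\medskip\noindent\textbf{Choosing the colors.} Fix $j$, and color the patches with $2^j\le|c_i|<2^{j+1}$ uniformly and independently. List the vertices $z\in F$ over these patches in non-decreasing order of $T_F$, and let $I_z$ indicate that $z$ belongs to layer $\chi(\pi(z))$. By~\eqref{eq:thin}, Lemma~\ref{lem:prefix} applies with $p=1/h$ and $\kappa=O((\delta2^j)^\alpha/\eps)$. Fix colors for which its conclusion holds. The listed vertices have $T_F(z)\ge2^{j-1}$. Summing over $j$ with $2^{j-1}\le t$ and using~\eqref{eq:parameters}, we obtain
\begin{equation}\label{eq:colors}
  \sum_{z\in F:\ T_F(z)\le t}I_z\le\Big(\frac1h+3\eps\Big)N_F(t)+O(\eps t^\alpha).
\end{equation}

Put $F':=F_\chi\cup\Sigma$. It is at distance at least $\rho/2$ from $o$. A path from $o$ that avoids $F'$ before its last vertex cannot enter the interior of a fence of $\Sigma$, so it avoids $X$. By Lemma~\ref{lem:lift}, $F'$ is a barrier for $\{o\}$, and $T_F(x^{\chi(x)})\le(1+\eps)T_{F'}(x)$ for $x\in F_\chi$. Now~\eqref{eq:thin}, \eqref{eq:fences} and~\eqref{eq:colors} give
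\[
  N_{F'}(t)\le\Big(\frac ch+O(\eps)(c+1)\Big)t^\alpha,
\]
uniformly in $\rho$. Apply Claim~\ref{clm:remote}(ii) and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(ii)]
The lower bound holds because $G$ is a subgraph of $\Gamma$. For the upper bound, the player cuts the vertical edges and deals with the layers one after another.

Let $c>C_\alpha(G)$ and $\rho\in\N$. By Claim~\ref{clm:remote}(i) we can choose successively barriers $F_1,\dots,F_h$ for $\{o\}$ in $G$, all outside $B(o,\rho)$, with $N_{F_k}(t)\le ct^\alpha$ and $\sum_{l<k}|F_l|\le\eps\dist(o,F_k)^\alpha$. Considering the largest $k$ with $\dist(o,F_k)\le t$ shows that $\sum_kN_{F_k}(t)\le(c+\eps)t^\alpha$.

Let $F$ consist of the copy of $F_k$ in layer $k$, for each $k$, and of all copies of $S\setminus B(o,\rho)$. A path of the fire from $O$ can change layers only over $B(o,\rho)$. Its part up to the last change can be replaced by a geodesic in the final layer, so $T_F(x^k)\ge T_{F_k}(x)$. Hence only finitely many vertices are reached, and $N_F(t)\le(c+\eps)t^\alpha+h|S\cap B(o,t)|$. Claim~\ref{clm:remote}(ii) completes the proof.
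\end{proof}

\noindent\textbf{Remark.} Theorem~\ref{thm:exact} needs bounded links. Take $G=\LL_2$ and $h\ge2$, and suppose that $S$ misses arbitrarily wide vertical strips to the left of the origin and arbitrarily wide horizontal strips above it. Then the budget $3ht$ suffices. To see this, use the rectangle from Claim~\ref{clm:rectangle} in layers $2,\dots,h$. In layer $1$, replace $b$ and $c$ by
\[
  b':=b-h(a+1+3\rho),\qquad c':=c-h(a+2b+1+3\rho).
\]
Choose $a,b,c,e$ successively large, so that $S$ misses $[-b,-b']\times\Z$ and $\Z\times[c',c]$. The fire then stays inside the rectangle of each layer. The sum of the bounds~\eqref{eq:rectangle} over the layers is at most $3h(s-\rho)$. On $[b,c')$ and $[c,e)$ this follows from the choice of $b'$ and $c'$. On $[b',b)$ and $[c',c)$ the sum is at most $(2h+1)s$ plus a constant fixed before $b$, respectively $c$, is chosen, and $2h+1<3h$. The other ranges are as before.

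\section{Other layers}\label{sec:other}
\subsection{A bound for all graphs}
Without property A we cannot switch layers in space, but we can still switch in time.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Let $c>C(\Gamma)$, and let $F$ be a barrier for $O$, arbitrarily far from $O$, with $N_F(t)\le ct$. Put $n_j:=2^j\lceil D/\eps\rceil$. Choose a layer $k_j$ containing at most $(1+2\eps)cn_j/h$ of the vertices of $F$ reached by time $(1+2\eps)n_j$.

We play on $G$ against the fire $\{o\}$ in phases $j=0,1,\dots$. Call a vertex \emph{threatened} if it is neither burning nor protected and has a burning neighbor. During phase $j$ we protect a threatened vertex $x$ exactly when $x^{k_j}\in F$, except that in the last turn of the phase we protect every threatened dirty vertex. The vertices that catch fire in this last turn are clean, so their links allow a change of layer in $D$ steps. By induction on $t$, a vertex $x$ threatened at time $t$ in phase $j$ satisfies
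\[
  T_F(x^{k_j})\le t+jD.
\]
In particular the fire is contained. If moreover $x$ is dirty and $t\le(1+\eps)n_j$, then $L(x)$ contains a vertex of $F$ reached by time $t+(j+1)D\le(1+2\eps)n_j$.

Hence, if phase $j$ were continued to time $(1+\eps)n_j$, only $O(n_j)$ dirty vertices would be threatened in it. Here and below the constants may depend on $\eps$, but not on $F$. We can therefore end the phase at a turn in $(n_j,(1+\eps)n_j]$ in which $O(1)$ dirty vertices are threatened. Phase $j$ then costs at most $(1+2\eps)cn_j/h+O(1)$.

A time $t$ in phase $j\ge1$ exceeds $n_j/2$, and $\sum_{i\le j}n_i<2n_j$. So the cost up to any time $t$ is at most $4(1+2\eps)ct/h+O(\log(t+1))$. Only dirty vertices are protected, and they are far from $o$. By Claim~\ref{clm:remote}(ii), $C(G)\le4(1+2\eps)c/h$.
\end{proof}

\subsection{A counterexample}
We build a graph with two ways of stopping the fire: one is expensive early and the other is expensive late. Different layers can use different ways, while expansion prevents mixing them within one layer.

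\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Start with a ray of \emph{nodes} $v_0v_1v_2\cdots$. For each $n\in\{10^3,10^6,10^9,\dots\}$ add a bypass
\[
  v_{5n-1}\,u_{5n}\,u_{5n+1}\cdots u_{7n}\,v_{5n+1}.
\]
The nodes $v_{5n}$, $u_{7n}$ and $v_{5n+1}$ are \emph{gates}, of weights $2n$, $2n$ and $3n$ respectively. Every other node with index $i$ has weight $i+1$. Adjacent weights differ by a factor of at most $4$.

To obtain $G$, replace each node by a path whose number of vertices is the weight of the node. Join adjacent nodes by a bipartite graph of bounded degree in which any two sets, each containing at least $1\%$ of its side, span an edge. Such a graph exists for sides of sizes $N'\le N\le4N'$. Indeed, in a union of $\Delta$ random perfect matchings between two $N$-sets, two given sets of size at least $N/200$ span no edge with probability at most $(1-\frac1{200})^{\Delta N/200}$. This is less than $4^{-N}$ for a large absolute constant $\Delta$. Take a graph with no such pair of sets, and merge one side into $N'$ groups whose sizes differ by at most one.

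The graph $G$ is connected and has bounded degree. With $o$ the single vertex of $v_0$, we have $|B(o,r)|=O(r^2)$. Protecting one gate $v_{5n+1}$ shows that $C(G)\le\frac35$.

\medskip\noindent\textbf{One layer.} We show that the budget $0.55t$ does not contain the fire $\{o\}$. Call a node \emph{ablaze} if at least $1\%$ of it burns, and \emph{shut} if at least $98\%$ of it is protected. If a node is ablaze at time $t-1$, then more than $99\%$ of each adjacent node is burning or protected at time $t$. So each adjacent node is then ablaze or shut. The nodes shut at time $t$ have total weight less than $0.562t$. In particular, a node with index $i$ that is not a gate is not shut at any time $t\le1.5i$.

We prove by induction that $v_{5n-1}$ is ablaze by time $5n-1+0.01n$, for each $n$ in our sequence. The previous observation gives this for $n=10^3$. Assume it for $n$.
\begin{itemize}
\item Suppose that $v_{5n}$ is ablaze by time $5.01n$. Then $v_{5n+1}$ is ablaze one turn later, because $0.562(5.01n+1)<3n$.
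\item Otherwise $v_{5n}$ is shut by that time. Since $0.562(7.01n+1)<4n$, neither $u_{7n}$ nor $v_{5n+1}$ is shut by time $7.01n+1$. The fire runs along the bypass, and $v_{5n+1}$ is ablaze by that time.
\end{itemize}
In both cases, each $v_i$ from $v_{5n+1}$ up to the node before the next gate is ablaze by time $i+2.01n\le1.5i$. Since $2.01n\le0.01\cdot10^3n$, the induction continues. Therefore $C(G)\ge0.55$.

\medskip\noindent\textbf{Several layers.} In $G\cart H$, fix a large $n$ from the sequence. Protect $v_{5n+1}$ in $\lfloor h/2\rfloor$ layers, and protect $v_{5n}$ and $u_{7n}$ in the other layers. The first vertex over $v_{5n+1}$ to burn would have to catch fire from $v_{5n}$ or $u_{7n}$ within its own layer, which is impossible in both kinds of layer. So we have a barrier for $O$. None of it is reached before time $5n$. Its part over $u_{7n}$ can be reached only along the bypass, hence not before time $7n$. By Claim~\ref{clm:remote}(ii),
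\[
  C(G\cart H)\le\max\Big\{\frac{3\lfloor h/2\rfloor+2\lceil h/2\rceil}5,\ \frac{3\lfloor h/2\rfloor+4\lceil h/2\rceil}7\Big\}\le\frac h2+\frac1{14}<0.55h.\qedhere
\]
\end{proof}

\subsection{Translation-invariant connectivities}
\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
The maximum defining $M$ is attained at two generators $v,w$. The lattice $\Z v+\Z w$ has $M$ cosets in $\Z^2$, and each of them, with the steps $\pm v,\pm w$, is a copy of $\LL_1$. Choosing coset representatives makes $G\cart[h]$ a stack of $hM$ layers over $\LL_1$. The translates of one finite connected subgraph serve as links. Theorem~\ref{thm:exact} now gives the lower bound, including the failure of the budget $\frac32hMt$.

For the upper bound it is enough to show $C(G)\le M+m$. We use a spiral, as is done for the continuous problem in~\cite{BBFJ}, and close it by a segment in the cheapest direction. Let $\|\cdot\|$ be the norm with unit ball $P$, and let $\sigma(u):=\max_{v\in P}\det(u,v)\le M\|u\|$. Choose rational points $u_0,u_1,\dots,u_n=u_0$ going once around $\partial P$, with $\sigma(u_0)\le m+\eps$ and $\|u_{j+1}-u_j\|\le\eps$. The points $2^ju_j$ span a polygonal spiral. Together with the radial segment from $2^nu_0$ to $u_0$, it forms a closed polygon that winds once around the origin.

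A point of the spiral has the form $2^j\big((1+\theta)u_j+2\theta(u_{j+1}-u_j)\big)$ with $\theta\in[0,1]$. Its norm is at least $(1-\eps)2^j(1+\theta)$, and the $\|\cdot\|$-length of the spiral up to it is at most $(1+2\eps)2^j(1+\theta)$. So the part of the spiral in $tP$ lies in an initial piece of length at most $\frac{1+2\eps}{1-\eps}t$. This property is invariant under dilation.

Dilate the polygon by a large factor, and translate it slightly so that the lines of its sides contain no lattice points. Draw the edges of $G$ as straight segments. Whenever an edge meets a side, put its end to the left of that side in $F$. Then $F$ is a remote barrier for the origin. If a side is parallel to the primitive integer vector $u$, the ends chosen for it lie on $\sigma(u)$ lattice lines parallel to $u$, within bounded distance of the crossing points. Thus a piece of a side with displacement vector $y$ accounts for at most $\sigma(y)+O(1)$ vertices of $F$. Since $T_F(x)\ge\|x\|$,
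\[
  N_F(t)\le\Big(\frac{1+2\eps}{1-\eps}M+m+\eps\Big)t+O(1),
\]
with a constant independent of the dilation. Claim~\ref{clm:remote}(ii) gives $C(G)\le M+m$.

Finally, if $P$ has vertices $\pm v,\pm w$, then $\operatorname{area}(P)=2M$ and $m\le\sigma(\frac{v+w}2)=\frac M2$, so the two bounds agree.
\end{proof}

\end{document}
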